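\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\t{\mathcal{T}}
\def\ee{\mathcal{E}}
\def\cc{\mathcal{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\bN{\mathbf{N}}
\def\bP{\mathbf{P}}
\def\D{\mathrm{d}}
\def\ve{\varepsilon}
\def\ov{\overline}
\def\wt{\widetilde}
\def\GW{\mathrm{GW}}
\def\seg#1#2{[\![#1,#2]\!]}
\def\rem{\medskip\noindent{\bf Remark. }}

\title{Subordination of the Brownian tree\\ via branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Le Gall's theorem that the maximum process of the Brownian
snake is a time change of the height process of a $3/2$-stable L\'evy tree. The
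theorem identifies, together with its order structure, the tree obtained by
subordinating the Brownian tree by the past maximum of its Brownian labels. We
observe that the identity already holds exactly for the finite trees spanned by
Poisson marks, where it reduces to an ordinary differential equation. The time change
is then recovered from a law of large numbers. The proof uses no exit measures, no
special Markov property, no local times and no characterization theorem for L\'evy
trees.
\end{abstract}

\section{Introduction}

The first passage times of linear Brownian motion form a stable subordinator. Le Gall
\cite{LG} found an analog of this fact for Brownian motion indexed by the Brownian
tree, and used it to describe the metric net of the Brownian map, an object introduced
by Miller and Sheffield \cite{MS}. The purpose of this note is to derive Le Gall's
theorem from an elementary identity between finite trees.

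Let us first describe the objects involved. Let $(\t,d)$ be a compact $\R$-tree with
root $\rho$. For $a,b\in\t$, we write $\seg ab$ for the geodesic segment from $a$ to
$b$, $a\wedge b$ for the last common ancestor of $a$ and $b$, and $|a|=d(\rho,a)$.
Call a function $g:\t\to\R_+$ {\it admissible} if it is continuous, vanishes at
$\rho$, and is nondecreasing along every segment $\seg\rho a$. The {\it subordinate
tree} of $\t$ with respect to $g$ is the quotient of $\t$ for the pseudo-metric
$g(a)+g(b)-2g(a\wedge b)$. Our trees will be coded by functions. If
$h:[0,\sigma]\to\R_+$ is continuous and $h(0)=h(\sigma)=0$, the tree $\t_h$ is the
quotient of $[0,\sigma]$ for the pseudo-metric
$$d_h(s,t)=h(s)+h(t)-2\min_{[s\wedge t,s\vee t]}h .$$
The projection onto $\t_h$ is denoted by $p_h$, and the root is $\rho=p_h(0)$. For
$s>\sigma$ we put $h(s)=0$ and $p_h(s)=\rho$.

Under the excursion measure $\N_0$ of the Brownian snake (see
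\cite[Chapter IV]{Zurich}), the lifetime process $(\zeta_s)_{0\le s\le\sigma}$ follows
the It\^o measure of positive Brownian excursions, normalized by
$\N_0(\max\zeta>x)=1/(2x)$. Given $\zeta$, the Brownian tree $\t_\zeta$ carries labels
$(Z_a)_{a\in\t_\zeta}$, which form a continuous centered Gaussian process with
covariance $|a\wedge b|$. The value $W_s$ of the snake is the path of labels along
$\seg\rho{p_\zeta(s)}$. We set
$$\ov Z_a=\max\{Z_b:b\in\seg\rho a\},\qquad \ov W_s=\ov Z_{p_\zeta(s)},$$
and note that $\ov Z$ is admissible. The next two statements are Theorems 1 and 2 of
\cite{LG}. L\'evy trees and height processes are recalled in Section \ref{sec:levy}.

\begin{theorem}\label{th:tree}
Under $\N_0$, the subordinate tree of $\t_\zeta$ with respect to $\ov Z$ is a L\'evy
tree with branching mechanism $\psi_0(r)=\sqrt{8/3}\;r^{3/2}$.
\end{theorem}

The second statement is stronger, because it also identifies the order in which
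$\ov W$ explores the subordinate tree. It is the form needed for the applications to
the Brownian map in \cite{LG}, which we do not revisit.

\begin{theorem}\label{th:coding}
There are two processes $\wt H$ and $\Gamma$, both measurable functions of $W$, with
the following properties. Under $\N_0$, $\wt H$ is distributed as the height process
of the $\psi_0$-L\'evy tree. Moreover, $\N_0$ a.e., $\Gamma$ is continuous and
nondecreasing, and
$$\ov W_s=\wt H_{\Gamma_s}\qquad\hbox{for every }s\ge0 .$$
\end{theorem}

Our proof also gives a formula for $\Gamma$. Up to a constant factor, $\Gamma_s$ is
the limit of $n^{-3}$ times the number of successive rises of size $1/n$ made by
$\ov W$ before time $s$ (see \eqref{formula} below).

We know of two earlier proofs of Theorem \ref{th:coding}. Le Gall \cite{LG} first
obtains Theorem \ref{th:tree} from the special Markov property of the snake and
Weill's characterization of L\'evy trees \cite{Weill}. To handle the order, he proves
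a refined special Markov property, in which excursions are indexed by the exit local
time. He then builds $\wt H$ and $\Gamma$ from a strong approximation of the height
process, which relies on its local times. Riera and Rosales-Ortiz \cite{RR} treat
general Markov processes indexed by L\'evy trees. They extend the special Markov
property to that setting, construct $\Gamma$ as an additive functional, determine its
support, and compute the marginal trees of the time-changed process. Their results are
much more general than ours. In a related direction, Aurillard and Mourichoux
\cite{AM} recently studied subordinate trees of branching random walks and obtained
their Gromov--Hausdorff scaling limits, leaving the time change aside.

Our approach is to sample the Brownian tree {\it before} subordinating it. Poisson
marks on $[0,\sigma]$ span a finite subtree of $\t_\zeta$, on which the labels form a
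critical binary branching Brownian motion. We show that the subordinate of this finite
tree has exactly the law of the tree spanned by Poisson marks in the $\psi_0$-L\'evy
tree. The order causes no difficulty at this stage, since finitely many particles can
be listed from left to right. Letting the intensity of the marks tend to infinity, we
find that $\ov W$ and the height process have the same law as curves modulo
reparametrization. It only remains to check that the height process is determined by
its curve.

Several ingredients are borrowed. Neveu \cite{Neveu} observed that the particles of a
branching Brownian motion stopped at successive levels form a Galton--Watson process,
whose generating function solves a traveling wave equation; see Chauvin
\cite{Chauvin} for general stopping lines. In the critical binary case, the law of the
number of stopped particles was computed by Lalley and Zheng \cite{LZ}. We reprove the
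little that we need from these works. Comparing plane Galton--Watson trees embedded at
equally spaced levels is an idea from \cite{LG}, which we apply to finite trees, and
trees spanned by random marks already serve in \cite{RR} to recognize a height
process. In \cite{RR} the marks are placed after the time change has been constructed.
Here they are placed according to Lebesgue measure, so that the time change is not
needed until the law has been identified.

Section \ref{sec:det} contains two deterministic lemmas, and Section \ref{sec:levy}
states the standard facts about height processes on which we rely. The identity
between finite trees is proved in Section \ref{sec:bbm}, and the law of large numbers
in Section \ref{sec:clock}. Both theorems are deduced in Section \ref{sec:proof}.

\section{Deterministic curves and trees}\label{sec:det}

Let $\ee$ be the space of continuous functions $f:[0,\infty]\to\R_+$ such that
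$f(0)=f(\infty)=0$. It is a Polish space for the supremum norm $\|\cdot\|$. We write
$\chi(f)=\sup\{t:f(t)>0\}$, with $\sup\varnothing=0$. The classical Fr\'echet
pseudo-metric on $\ee$ is
$$\delta(f,h)=\inf_\phi\|f-h\circ\phi\|,$$
where $\phi$ ranges over the increasing homeomorphisms of $[0,\infty]$. Let $\cc$ be
the quotient metric space. We call the class $[f]\in\cc$ the {\it curve} of $f$. Since
$\big|\|f\|-\|h\|\big|\le\delta(f,h)\le\|f-h\|$, the maps $f\mapsto[f]$ and
$[f]\mapsto\|f\|$ are continuous.

\begin{lemma}\label{lem:change}
Let $f,h\in\ee$ with $[f]=[h]$. Suppose that $\chi=\chi(h)\in(0,\infty)$ and that $h$
is constant on no nontrivial subinterval of $[0,\chi]$. Then $f=h\circ\gamma$ for some
continuous nondecreasing map $\gamma$ from $[0,\infty]$ onto $[0,\chi]$.
\end{lemma}

\begin{proof}
Choose increasing homeomorphisms $\phi_n$ such that $h\circ\phi_n\to f$ uniformly. By
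Helly's theorem, we may assume that $\phi_n\wedge\chi$ converges pointwise to a
nondecreasing function $\gamma$. Then $\gamma(0)=0$, $\gamma(\infty)=\chi$ and
$f=h\circ\gamma$. Let $s\in[0,\infty]$, and agree that $\gamma(0-)=0$ and
$\gamma(\infty+)=\chi$. If $\gamma(s-)<t<\gamma(s+)$, then $s_n=\phi_n^{-1}(t)$ tends
to $s$, and so $h(t)=h\circ\phi_n(s_n)\to f(s)$. Thus $h$ is constant on
$(\gamma(s-),\gamma(s+))$, and this interval must be empty.
\end{proof}

By a {\it finite tree} we mean a finite rooted plane tree $\theta$ with positive edge
lengths, viewed as an $\R$-tree. The root is not counted as a leaf. A {\it contour} of
$\theta$ is a continuous path $c:[0,\infty]\to\theta$ that goes from the root to each
leaf in turn, from left to right, and back to the root, following geodesic segments
without pausing. It returns to the root in finite time and then stays there. Two
contours differ by an increasing homeomorphism. Hence, for $g$ admissible, the curve
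$$[\theta,g]:=[g\circ c]$$
does not depend on the choice of $c$.

For $x\ge0$, let $L_x$ be the set of all points of $\{g\ge x\}$ that have no strict
ancestor in $\{g\ge x\}$. This set is finite and ordered from left to right, and $g=x$
on $L_x$. For $\ve>0$, the {\it $\ve$-skeleton} of $(\theta,g)$ is the discrete plane
tree whose $k$-th generation is $L_{k\ve}$, for $k\geq 0$, with the genealogy and the
order inherited from $\theta$.

\begin{lemma}\label{lem:skeleton}
Suppose that the $\ve$-skeletons of $(\theta,g)$ and $(\theta',g')$ are the same plane
tree, and that they contain no leaf of $\theta$ or of $\theta'$. Then
$\delta([\theta,g],[\theta',g'])\le\ve$.
\end{lemma}

\begin{proof}
Let $c$ and $c'$ be contours of $\theta$ and $\theta'$. For a vertex $a\neq\rho$ of
the first skeleton, let $I_a$ be the closed interval between the first and the last
visit of $c$ to $a$. Then $t\in I_a$ if and only if $a\in\seg\rho{c(t)}$, so that
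$\lfloor g(c(t))/\ve\rfloor$ is the number of intervals $I_a$ that contain $t$. As no
vertex $a$ is a leaf of $\theta$, the endpoints of these intervals are distinct points
of $(0,\infty)$. Their relative order is determined by the skeleton: $I_b\subset I_a$
if $b$ descends from $a$, and $I_a$ precedes $I_b$ if $a$ is to the left of $b$. The
same holds for the intervals $I'_a$ defined from $c'$. Hence some increasing
homeomorphism $\phi$ maps each $I_a$ onto the corresponding $I'_a$, and then
$\lfloor g\circ c/\ve\rfloor=\lfloor g'\circ c'\circ\phi/\ve\rfloor$.
\end{proof}

Finite trees will arise by sampling. Consider a tree $\t_h$ coded by a function $h$ on
$[0,\sigma]$, and marks $t_1<\dots<t_M$ in $(0,\sigma)$. Put $t_0=0$ and
$t_{M+1}=\sigma$. Let $c$ be the path that runs at constant speed along
$\seg{p_h(t_i)}{p_h(t_{i+1})}$ during $[t_i,t_{i+1}]$, for $0\le i\le M$, and stays at
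$\rho$ after time $\sigma$. This segment is contained in $p_h([t_i,t_{i+1}])$, because
the latter set is connected. So, for every admissible $g$,
\begin{equation}\label{sampling}
\|g\circ c\|\le\|g\circ p_h\|,\qquad
\|g\circ c-g\circ p_h\|\le\max_{0\le i\le M}\ \max_{s,t\in[t_i,t_{i+1}]}
|g(p_h(s))-g(p_h(t))| .
\end{equation}
The range $\theta$ of $c$ is the {\it tree spanned by the marks}. When $M\geq1$ and
the points $p_h(t_1),\dots,p_h(t_M)$ are distinct leaves of $\theta$, listing them in
this order makes $\theta$ a finite tree, and $c$ is a contour of $\theta$.

\section{L\'evy trees and Poisson marks}\label{sec:levy}

We only need the two branching mechanisms $\psi_0(r)=\sqrt{8/3}\,r^{3/2}$ and
$\psi_1(r)=2r^2$. Let $\psi$ be one of them. Under a probability measure $\bP^\psi$,
let $X$ be a L\'evy process without negative jumps such that $e^{-rX_t}$ has mean
$e^{t\psi(r)}$. The height process $H$ is the continuous modification of
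$$H_t=\lim_{\ve\to0}\frac1\ve\int_0^t\mathbf 1_{\{X_s<\inf_{[s,t]}X+\ve\}}\,\D s ,$$
the limit being in probability. The excursions of $H$ away from $0$, indexed by the
value of $-\inf_{[0,t]}X$, form a Poisson point process. Its characteristic measure
$\bN^\psi$ is a measure on $\ee$, and we keep the letter $H$ for the canonical process
under $\bN^\psi$. We have $0<\chi(H)<\infty$ a.e., and $v(x)=\bN^\psi(\|H\|>x)$ is
finite and determined by $\int_{v(x)}^\infty\D r/\psi(r)=x$. The $\psi$-L\'evy tree is
$\t_H$ under $\bN^\psi$. For all this see \cite[Chapter 1]{DLG0} and \cite{DLG}.

When $\psi=\psi_1$, $H$ is a reflected Brownian motion and $v(x)=1/(2x)$, so that
$\bN^{\psi_1}$ is the law of $\zeta$ under $\N_0$. When $\psi=\psi_0$, we simply write
$\bP$ and $\bN$. By the scaling property of $X$, the processes $(H_{\ve^3t})_{t\ge0}$
and $(\ve H_t)_{t\ge0}$ have the same law under $\bP$.

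We use two further facts from the monograph of Duquesne and Le Gall.

\begin{enumerate}
\item[(A)] \cite[Theorem 3.2.1]{DLG0}. Let $q>0$. Under $\bN^\psi$, mark the interval
$(0,\chi(H))$ by an independent Poisson process of rate $\psi(q)$. The event that there
is at least one mark has measure $q$. Conditionally on this event, the marks are the
distinct leaves of the tree that they span, and this finite tree is the plane family
tree of a continuous-time Galton--Watson process with one ancestor, exponential
lifetimes of parameter $\psi'(q)$, and offspring generating function
$$z+\frac{\psi(q(1-z))}{q\,\psi'(q)} .$$
We denote its law by $\GW(\psi,q)$.
\item[(B)] \cite[Lemma 1.4.5]{DLG0}. Under $\bP$, for every fixed $t\ge0$, the process
$$H^{(t)}_s=H_{t+s}-\min_{[t,t+s]}H,\qquad s\ge0,$$
is the height process of $(X_{t+s}-X_t)_{s\ge0}$. In particular, it is distributed as
$H$ and is independent of $(H_r)_{r\le t}$.
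\end{enumerate}

Under $\GW(\psi_1,q)$, individuals die at rate $4q$ and leave $0$ or $2$ children with
equal probabilities. This case of (A) is due to Hobson \cite{Hobson}. If $Y_x$ is the
number of points at height $x$ in a $\GW(\psi,q)$ tree and $z\in[0,1)$, the backward
Kolmogorov equation says that $u(x)=q(1-E[z^{Y_x}])$ solves
\begin{equation}\label{backward}
u'=-\psi(u),\qquad u(0+)=q(1-z).
\end{equation}
The solution is unique, since $\psi$ is locally Lipschitz.

\section{Subordination by the maximum of branching Brownian motion}\label{sec:bbm}

Fix $q>0$. Let $\theta$ have law $\GW(\psi_1,q)$ and, given $\theta$, let
$(B_a)_{a\in\theta}$ be Brownian motion indexed by $\theta$, with $B_\rho=0$. In other
words, $(\theta,B)$ is a critical binary branching Brownian motion with branching rate
$4q$. Put $\ov B_a=\max\{B_b:b\in\seg\rho a\}$. The following proposition is the
finite version of Theorem \ref{th:coding}.

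\begin{proposition}\label{prop:finite}
If $\theta'$ has law $\GW(\psi_0,q)$, the random curves $[\theta,\ov B]$ and
$[\theta',|\cdot|]$ have the same law.
\end{proposition}

\begin{proof}
For $x>0$, the set $L_x$ associated with $(\theta,\ov B)$ consists of the points where
a line of descent first reaches the position $x$. We start by showing that $\#L_x$ has
the same law as the number $Y_x$ of points of $\theta'$ at height $x$.

Fix $z\in[0,1)$, and set $w(x)=1-E[z^{\#L_x}]$ and $\kappa=\sqrt{8q}$. The ancestor
reaches $x$ before dying with probability $e^{-\kappa x}$, and in that case
$\#L_x=1$. Otherwise it dies at some position $x-y$ with $y>0$, and the conditional
mean of $1-z^{\#L_x}$ is then $\frac12(1-(1-w(y))^2)$. By the reflection principle,
$$w(x)=(1-z)e^{-\kappa x}+\frac\kappa2\int_0^\infty
\big(e^{-\kappa|x-y|}-e^{-\kappa(x+y)}\big)\Big(w(y)-\frac{w(y)^2}2\Big)\D y .$$
Since $w$ is bounded, this equation shows that $w$ is continuous with $w(0+)=1-z$, and
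then that $w$ is twice continuously differentiable on $(0,\infty)$, with
$$w''=\kappa^2w-\kappa^2\Big(w-\frac{w^2}2\Big)=4q\,w^2 .$$
So $u=qw$ satisfies $u''=4u^2$. As $\theta$ is finite, $u(x)\to0$ when $x\to\infty$.
By convexity, $u'\le0$ and $u'(x)\to0$. The constant function $(u')^2-\frac83u^3$
therefore vanishes, which means that
$$u'=-\sqrt{8/3}\;u^{3/2}=-\psi_0(u).$$
Comparing with \eqref{backward}, we get $E[z^{\#L_x}]=E[z^{Y_x}]$, as claimed.

We next recall why the branching property holds at $L_x$, order included. Name the
individuals by words, in the usual way. They carry independent and identically
distributed triples, each made of a Brownian displacement, an exponential lifetime and
a number of children. Generation after generation, reveal the individuals none of whose
strict ancestors has reached $x$, following each of them until it dies or reaches $x$.
What is revealed determines the set $L_x$ and its left-to-right order. By the strong
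Markov property of Brownian motion and the lack of memory of the exponential law, the
unrevealed part of each individual stopped at $x$ is a fresh triple, and nothing has
been revealed about its descendants. Hence, given $\#L_x$, the subtrees rooted at the
points of $L_x$, listed from left to right and labeled by $B-x$, are independent copies
of $(\theta,B)$. In particular, a.s.\ no point of $L_x$ is a leaf.

On each of these subtrees, the past maximum of the labels $B-x$ is $\ov B-x$, because
$\ov B=B=x$ on $L_x$. Taking $x=\ve$, we see that the $\ve$-skeleton of
$(\theta,\ov B)$ is a plane Galton--Watson tree whose offspring law is that of
$\#L_\ve$. By the lack of memory of the lifetimes, the $\ve$-skeleton of
$(\theta',|\cdot|)$ is a plane Galton--Watson tree whose offspring law is that of
$Y_\ve$, and it a.s.\ contains no leaf of $\theta'$. The two skeletons thus have the
same law, and we can couple $(\theta,B)$ with $\theta'$ so that they coincide. By Lemma
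\ref{lem:skeleton}, for every bounded $1$-Lipschitz function $\Phi$ on $\cc$,
$$\big|E\big[\Phi([\theta,\ov B])\big]-E\big[\Phi([\theta',|\cdot|])\big]\big|\le\ve .$$
Since $\ve>0$ is arbitrary, the proposition follows.
\end{proof}

\section{Recovering the time scale of the height process}\label{sec:clock}

For a continuous function $f$ on $\R_+$, let $R_\ve(f,t)$ be the number of successive
rises of size $\ve$ up to time $t$. By this we mean the largest $k\geq 0$ for which
there are times
$$0\le s_1<t_1\le s_2<t_2\le\dots\le s_k<t_k\le t$$
with $f(t_i)-f(s_i)\ge\ve$ for every $i$. If $\gamma:\R_+\to\R_+$ is continuous and
nondecreasing, and $\gamma(0)=0$, then $\gamma$ maps $[0,s]$ onto $[0,\gamma(s)]$, and
so
\begin{equation}\label{invariance}
R_\ve(f\circ\gamma,s)=R_\ve(f,\gamma(s)).
\end{equation}
Let $m$ be the mean of $T=\inf\{t:H_t\ge1\}$ under $\bP$.

\begin{proposition}\label{prop:clock}
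We have $0<m<\infty$, and $\bN$ almost every $h\in\ee$ satisfies
\begin{equation}\label{lln}
\lim_{n\to\infty}m\,n^{-3}R_{1/n}(h,t)=t\qquad\hbox{for every }t\in[0,\chi(h)].
\end{equation}
\end{proposition}

\begin{proof}
We first work under $\bP$. Choose $b>0$ such that $\bP(T>b)<1$. If $T>kb$, then each
of the processes $H^{(jb)}$, $0\le j<k$, stays below $1$ on $[0,b]$. By (B),
$\bP(T>kb)\le\bP(T>b)^k$. Thus the positive variable $T$ has finite mean and variance.

The last assertion of (B) remains true when $t$ is replaced by a finite stopping time
$S$ of $H$. Indeed, it holds for the discrete stopping times $2^{-j}\lceil2^jS\rceil$,
and it passes to the limit $j\to\infty$ by the continuity of $H$. Define stopping times
by
$$T^\ve_0=0,\qquad T^\ve_{k+1}=T^\ve_k+\inf\{s:H^{(T^\ve_k)}_s\ge\ve\}.$$
Their increments are independent and, by scaling, distributed as $\ve^3T$. Each
interval $[T^\ve_k,T^\ve_{k+1}]$ contains a rise of size $\ve$. Conversely, for any
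family of successive rises as above, we have $t_i\ge T^\ve_i$ by induction on $i$.
Therefore
$$R_\ve(H,t)=\max\{k:T^\ve_k\le t\}.$$
For fixed $t$, the variable $T^{1/n}_{\lfloor n^3t/m\rfloor}$ has mean $t+O(n^{-3})$
and variance $O(n^{-3})$. By Chebyshev's inequality and the Borel--Cantelli lemma, it
converges a.s.\ to $t$. Using this for rational $t$, and then monotonicity, we get that
a.s.\ $m\,n^{-3}R_{1/n}(H,t)\to t$ for every $t\ge0$.

In a family of successive rises, at most one straddles a given time $a$. So
$R_\ve(H_{a+\cdot},t)$ differs from $R_\ve(H,a+t)-R_\ve(H,a)$ by at most $1$. It
follows that a.s.\ every excursion of $H$ away from $0$ satisfies \eqref{lln}. These
excursions form a Poisson point process with characteristic measure $\bN$, whence the
result.
\end{proof}

\section{The maximum of the snake as a time-changed height process}\label{sec:proof}

We now let $q\to\infty$ in Proposition \ref{prop:finite}.

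\begin{proposition}\label{prop:curves}
The law of $[\ov W]$ under $\N_0$ is the law of $[H]$ under $\bN$.
\end{proposition}

\begin{proof}
Use an independent Poisson process of unit intensity on $\R_+^2$ to define marks of
all rates simultaneously. Under $\N_0$, let $\theta_q\subset\t_\zeta$ be the tree
spanned by the marks of rate $\psi_1(q)$, let $c_q$ be the associated path as in
\eqref{sampling}, and put $F_q=\ov Z\circ c_q$. Under $\bN$, define $c'_q$ in the same
way from $\t_H$ and the marks of rate $\psi_0(q)$, and put $G_q=|c'_q|$. The functions
$F_q$ and $G_q$ vanish when there is no mark. By \eqref{sampling}, we have
$\|F_q\|\le\|\ov W\|$ and $\|G_q\|\le\|H\|$, and a.e.
$$\|F_q-\ov W\|\longrightarrow0,\qquad\|G_q-H\|\longrightarrow0\qquad
\hbox{as }q\to\infty .$$

By (A), the event that there is a mark has measure $q$ in both cases. Conditionally on
this event, $\theta_q$ with the restriction of $Z$ is the branching Brownian motion of
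Section \ref{sec:bbm}. Its past maximum is the restriction of $\ov Z$, since $\theta_q$
contains all ancestors of its points. Proposition \ref{prop:finite} and (A) thus give
\begin{equation}\label{exact}
\N_0\big(\Phi([F_q])\big)=\bN\big(\Phi([G_q])\big)
\end{equation}
for every bounded measurable function $\Phi$ on $\cc$ such that $\Phi([0])=0$.

Let $\eta>0$. By \eqref{exact} and Fatou's lemma,
$\N_0(\|\ov W\|>\eta)\le\bN(\|H\|>\eta)<\infty$. If $\Phi$ is bounded and continuous,
and vanishes on the curves of norm at most $\eta$, we may therefore use dominated
convergence in \eqref{exact} to get $\N_0(\Phi([\ov W]))=\bN(\Phi([H]))$. As $\eta$ is
arbitrary, the two laws agree on $\cc\setminus\{[0]\}$. Neither of them charges $[0]$.
For $\ov W$, this is because a Brownian path started from $0$ immediately takes positive
values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:coding}]
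The measure $\bN$ is a $\sigma$-finite Borel measure on the Polish space $\ee$. By
Proposition \ref{prop:clock} and inner regularity, it is carried by a countable union
$K=\bigcup_jK_j$ of compact sets, such that every $h\in K$ satisfies
$0<\chi(h)<\infty$ and \eqref{lln}. A function $h\in K$ is constant on no nontrivial
subinterval of $[0,\chi(h)]$, since $R_\ve(h,\cdot)$ would be constant there as well.

Suppose that $h\in K$, $f\in\ee$ and $[f]=[h]$. Lemma \ref{lem:change} gives
$f=h\circ\gamma$, where $\gamma$ is continuous and nondecreasing from $[0,\infty]$ onto
$[0,\chi(h)]$. By \eqref{invariance} and \eqref{lln}, for all $s,t\in\R_+$,
\begin{equation}\label{inverse}
\gamma(s)=\lim_{n\to\infty}m\,n^{-3}R_{1/n}(f,s),\qquad
h(t)=f\big(\inf\{s:\gamma(s)\ge t\}\big),
\end{equation}
where $\inf\varnothing=\infty$. So $f$ determines $h$, and the continuous map
$h\mapsto[h]$ is one-to-one on $K$. It is then a homeomorphism from each $K_j$ onto a
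compact subset of $\cc$. Consequently, the image $[K]$ of $K$ is a Borel set, and the
inverse map $\Lambda:[K]\to K$ is Borel measurable.

By Proposition \ref{prop:curves}, we have $[\ov W]\in[K]$, $\N_0$ a.e., and the law of
$$\wt H:=\Lambda([\ov W])$$
under $\N_0$ is the law of $\Lambda([H])=H$ under $\bN$. Since $[\wt H]=[\ov W]$, the
previous paragraph applies to $f=\ov W$ and $h=\wt H$. It gives
$\ov W_s=\wt H_{\Gamma_s}$ for every $s\ge0$, where
\begin{equation}\label{formula}
\Gamma_s=\lim_{n\to\infty}m\,n^{-3}R_{1/n}(\ov W,s)
\end{equation}
is continuous and nondecreasing. This formula shows that $\Gamma$ is a measurable
function of $W$. It also shows that $\Gamma$ is constant after time $\sigma$, so that
$\Gamma$ maps $[0,\sigma]$ onto $[0,\chi(\wt H)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tree}]
Let $0\le s\le t\le\sigma$, $a=p_\zeta(s)$ and $b=p_\zeta(t)$. The set
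$p_\zeta([s,t])$ contains $a\wedge b$ and consists of descendants of this point. Hence
$\ov Z_{a\wedge b}=\min_{[s,t]}\ov W$, and Theorem \ref{th:coding} yields
$$\ov Z_a+\ov Z_b-2\ov Z_{a\wedge b}=d_{\ov W}(s,t)=d_{\wt H}(\Gamma_s,\Gamma_t).$$
As $\Gamma$ maps $[0,\sigma]$ onto $[0,\chi(\wt H)]$, it induces a root-preserving
isometry from the subordinate tree onto $\t_{\wt H}$, which is a $\psi_0$-L\'evy tree.
\end{proof}

\end{document}
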